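# Short proofs of the identity factory and of the Möbius estimates of Ramaré and Zuniga-Alterman

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramaré and Zuniga-Alterman proved a general "identity factory". They used it to obtain explicit estimates for $\sum\mu(n)n^{-s}\log^k(X/n)$, where $k\in\{0,1\}$, $\Re s>0$, and the sum runs over $n\le X$ coprime to $q$. We verify the factory by comparing two coefficients. Independently of it, we deduce both estimates from one Möbius inversion and one kernel bound, in their full range and with smaller error terms. We also prove the inequality $\sum_{n\le X}\Lambda(n)/n\le\log X$ from Balazard's appendix to their paper, without Hanson's theorem, Stirling's formula or numerical verification.

## 1. Statements and earlier work

The abstract of [RZ] announces three results: a framework of identities, estimates for two Möbius sums, and an inequality for primes. They appear below as Theorems A, B and C, the second in a sharper form. We write $[x]$ and $\{x\}$ for the integer and fractional parts of $x$.

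### The identity factory

Let $S_f(t)=\sum_{n\le t}f(n)$, and let $\star$ denote Dirichlet convolution.

**Theorem A** ([RZ, Theorem 1.1]). *Let $f,g$ be arithmetic functions. Let $h:(0,1]\to\mathbb C$ be integrable on compact subintervals, and let $H:[1,\infty)\to\mathbb C$ be absolutely continuous on compact subintervals. For $X\ge1$,*

$$
\begin{aligned}
\sum_{n\le X}f(n)H\Big(\frac Xn\Big)-H(1)S_f(X)
={}&\int_1^X S_{f\star g}\Big(\frac Xt\Big)h\Big(\frac1t\Big)\frac{dt}t\\
&+\int_1^X S_f\Big(\frac Xt\Big)\Big(H'(t)-\frac1t\sum_{n\le t}g(n)h\Big(\frac nt\Big)\Big)dt .
\end{aligned}
$$

### The Möbius estimates

Fix a real number $X\ge1$ and an integer $q\ge1$, and let $\sigma=\Re s>0$. Put

$$
\mu_q(n)=\mu(n)\mathbf 1_{(n,q)=1},\qquad
m_q(t)=\sum_{n\le t}\frac{\mu_q(n)}n,\qquad
P(s)=\sum_{\ell\mid q^\infty}\ell^{-s}=\prod_{p\mid q}(1-p^{-s})^{-1}.
$$

Here $\ell\mid q^\infty$ means that every prime factor of $\ell$ divides $q$. In [RZ], $P(s)$ is written $q^s/\varphi_s(q)$. The quantities to be bounded are

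$$
E(s)=\sum_{n\le X}\frac{\mu_q(n)}{n^s}-\frac{m_q(X)}{X^{s-1}}-\frac{P(s)}{\zeta(s)},
$$

$$
\check E(s)=\sum_{n\le X}\frac{\mu_q(n)}{n^s}\log\frac Xn
-P(s)\Big(\frac{\log X}{\zeta(s)}-\frac{\zeta'(s)}{\zeta(s)^2}-\frac1{\zeta(s)}\sum_{p\mid q}\frac{\log p}{p^s-1}\Big).
$$

Values at $s=1$ are understood as limits. Define

$$
c(s)=\frac{1-2^{1-s}}{s-1},\qquad a(s)=\frac1{c(s)\zeta(s)},\qquad
A=\begin{cases}1&\text{if $s$ is real},\\ 1+|s|/\sigma&\text{otherwise}.\end{cases}
$$

For $0<\sigma_0\le\sigma$, put

$$
I=X^{-\sigma}\int_1^X|m_q(t)|\,dt,\qquad J=X^{-\sigma_0}P(\sigma-\sigma_0).
$$

When $q>1$ we take $\sigma_0<\sigma$, since $J$ is otherwise infinite.

**Theorem B.** *If $\sigma>0$, $\zeta(s)\ne0$ and $c(s)\neq0$, then*

$$
|E(s)|\le A\,|a(s)|\,I+\frac{J}{|\zeta(s)|},\tag{1}
$$

$$
|\check E(s)|\le A\Big(|a'(s)|+\frac{|a(s)|}\sigma\Big)I
+\Big(\frac{|\zeta'(s)|}{|\zeta(s)|^2}+\frac1{\mathrm e\,\sigma_0|\zeta(s)|}\Big)J.\tag{2}
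$$

These hypotheses are those of Theorems 1.4 and 1.5 of [RZ]. In Section 4 we restate the bounds of those theorems and check that (1) and (2) imply them, including their refinements for real $s$.

### The inequality for primes

**Theorem C** ([RZ, Theorem 1.3], proved in Balazard's appendix). *For $X\ge1$,*

$$\sum_{n\le X}\frac{\Lambda(n)}n\le\log X.$$

### Previous proofs and what is new

**Theorem A.** The proof in [RZ] uses partial summation, a change of variable and interchanges of sums and integrals. Daval [D, Proposition 1] proves a more general convolution formula, taken from his thesis, by similar means. These proofs are already short. Ours retains only the change of variable and the fundamental theorem of calculus, so it is a streamlining rather than a new method. The substantial simplifications concern Theorems B and C.

**Theorem B.** The proofs in [RZ, §§6–7] apply the factory twice with $g(n)=(-1)^{n+1}/n$ and require seven auxiliary lemmas.

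For $q=1$, Daval [D, §3.1] showed that the alternating sequence and the condition $c(s)\ne0$ can be avoided. In the notation of Section 3, his identity has kernel $k_s(y)-\{y\}$. It contains the additional unknown $\sum_{n\le X}\mu(n)n^{-1}\log(X/n)-1$, which he bounds by a second identity. The resulting coefficient of $I/|\zeta(s)|$ is $1+|s(s-1)|/\sigma$. This is better than that of [RZ] for some $s$ and worse for others: at $s=1/2$ it is $3/2$, against $(1+\sqrt2)/2$. Daval also obtains estimates of other shapes, and much better numerical bounds near $s=1$.

Our proof has two new ingredients.

* Möbius inversion of $\min(1,y)^s$ gives an exact formula for every $q$, with no additional unknown.
* The kernel in this formula, multiplied by $c(s)$, is $s$ times the Mellin transform of an explicit bounded function. This yields the constants of [RZ] directly.

The general scheme of Möbius inversion followed by partial summation is classical; see Balazard [B]. Differentiation in $s$ to introduce the logarithmic weight is used in [D, §2.2].

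**Theorem C.** Balazard integrates Stirling's formula, evaluates the negative part of an oscillating kernel, applies Hanson's bound $\psi(x)\le x\log3$ [H], and checks $X\le12$ separately. His argument needs $\psi(x)\le bx$ with $b<1.2383$. We keep his idea of averaging $\log j!$, but average over integers only. The error then has one sign, and the elementary constant $\log4$ suffices.

No result of the cited papers is used in our proofs. We do not reprove Theorems 1.2 and 1.6–1.8 of [RZ], which depend on further numerical input.

## 2. Proof of Theorem A

Both sides are finite linear combinations of the monomials $f(m)$ with $m\le X$ and $f(m)g(n)$ with $mn\le X$. Equality of their coefficients reads, respectively,

$$
H\Big(\frac Xm\Big)-H(1)=\int_1^{X/m}H'(t)\,dt,
\qquad
0=\int_1^{X/(mn)}h\Big(\frac1u\Big)\frac{du}u-\int_n^{X/m}h\Big(\frac nt\Big)\frac{dt}t .
$$

The first is the fundamental theorem of calculus. The second is the substitution $t=nu$. ∎

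## 3. Proof of Theorem B

Define

$$
k_s(y)=(s-1)\,y^s\Big(\zeta(s)-\sum_{j\le y}j^{-s}\Big)-[y],
\qquad
R(s)=\sum_{\ell\mid q^\infty}\min(1,X/\ell)^s .
$$

The first function is entire in $s$, and the second is holomorphic for $\sigma>0$.

### Step 1: an exact formula

**Proposition.** *If $\sigma>0$ and $\zeta(s)\ne0$, then*

$$
X^sE(s)=\frac1{\zeta(s)}\Big(\int_1^X m_q(t)\,k_s(X/t)\,dt-R(s)\Big).\tag{3}
$$

*Proof.* By analytic continuation we may assume $\sigma>1$. For $y>0$ let

$$
G(y)=\sum_{j\ge1}\min(1,y/j)^s=[y]+y^s\sum_{j>y}j^{-s}.
$$

This function is continuous and piecewise $C^1$, and $G(y)=\zeta(s)y^s$ for $y\le1$. When $y=X/t$ is not an integer,

$$
-\frac d{dt}\big(tG(X/t)\big)=yG'(y)-G(y)=k_s(y).
$$

The convolution $\mu_q\star1$ is the indicator function of the integers $\ell\mid q^\infty$. Hence, by absolute convergence,

$$
R(s)=\sum_{n\ge1}\mu_q(n)G(X/n).
$$

The terms with $n>X$ contribute

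$$
\zeta(s)X^s\Big(\frac{P(s)}{\zeta(s)}-\sum_{n\le X}\frac{\mu_q(n)}{n^s}\Big).
$$

By partial summation, the remaining terms contribute

$$
\sum_{n\le X}\frac{\mu_q(n)}n\cdot nG(X/n)=\zeta(s)X\,m_q(X)+\int_1^Xm_q(t)\,k_s(X/t)\,dt .
$$

Adding the two contributions gives (3). ∎

### Step 2: the kernel

**Lemma.** *Fix $y\ge1$ and put $K(s)=c(s)k_s(y)$. For $\sigma>0$,*

$$|K(s)|\le A,\qquad |K'(s)|\le A/\sigma .$$

*Proof.* For $\sigma>1$, termwise integration gives $G(y)=s\int_1^\infty[yv]\,v^{-s-1}dv$. Therefore

$$
k_s(y)=(s-1)G(y)-s[y]=s(s-1)\int_1^\infty\big([yv]-[y]v\big)\frac{dv}{v^{s+1}} .\tag{4}
$$

Multiply by $c(s)$, and replace $v$ by $v/2$ in the integral carrying the factor $2^{1-s}$. This gives

$$
K(s)=s\int_1^\infty\Phi(v)\frac{dv}{v^{s+1}},\qquad
\Phi(v)=\begin{cases}[yv]-[y]v=\{y\}v-\{yv\},&1\le v<2,\\[2pt] [yv]-2[yv/2]\in\{0,1\},&v\ge2.\end{cases}\tag{5}
$$

Since $\Phi$ is bounded, (5) holds for all $\sigma>0$. In each of the two ranges, $w(v)=\Phi(v)-\{y\}$ is a difference of two numbers in $[0,1]$, so $|w|\le1$. Moreover,

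$$
K(s)=\{y\}+s\int_1^\infty w(v)\frac{dv}{v^{s+1}},\qquad
K'(s)=\int_1^\infty w(v)(1-s\log v)\frac{dv}{v^{s+1}} .
$$

Thus $|K(s)|\le1+|s|/\sigma$ and $|K'(s)|\le1/\sigma+|s|/\sigma^2$.

It remains to obtain $A=1$ when $s=\sigma$ is real. First,

$$
|K'(\sigma)|\le\frac1\sigma\int_0^\infty|1-u|\,\mathrm e^{-u}du=\frac2{\mathrm e\sigma}<\frac1\sigma .
$$

Next, $\Phi\ge-1$, so $K(\sigma)\ge-1$ by (5). For the upper bound put $M=[y]+1$. For $0\le x<1$,

$$
\Phi(1+x)\le[M(1+x)]-(M-1)(1+x)=1+x-\{Mx\}.
$$

As $\Phi\le1$ on $[2,\infty)$, it follows that

$$
K(\sigma)-1\le\sigma\int_0^1\frac{x-\{Mx\}}{(1+x)^{\sigma+1}}\,dx\le0 .
$$

The last step is the rearrangement inequality. Explicitly, $x\mapsto\{Mx\}$ preserves Lebesgue measure on $[0,1]$, so $\int_0^z\{Mx\}\,dx\ge\int_0^zx\,dx$ for $0\le z\le1$. Integration by parts against the positive decreasing weight $(1+x)^{-\sigma-1}$ gives the claim. ∎

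### Step 3: conclusion

For $x>0$ we have $\min(1,x)^\sigma\le x^{\sigma-\sigma_0}$. For $0<x<1$ we have $x^{\sigma_0}\log(1/x)\le1/(\mathrm e\sigma_0)$. Taking $x=X/\ell$ and summing over $\ell\mid q^\infty$ gives

$$
|R(s)|\le X^\sigma J,\qquad |R'(s)|\le\frac{X^\sigma J}{\mathrm e\sigma_0}.\tag{6}
$$

Write (3) as

$$
X^sE(s)=a(s)\int_1^Xm_q(t)\,c(s)k_s(X/t)\,dt-\frac{R(s)}{\zeta(s)} .\tag{7}
$$

The Lemma and (6) now give (1).

The left side of (7) equals

$$\sum_{n\le X}\mu_q(n)(X/n)^s-Xm_q(X)-X^s\frac{P(s)}{\zeta(s)}.$$

Its derivative in $s$ is $X^s\check E(s)$, because $P'(s)/P(s)=-\sum_{p\mid q}\log p/(p^s-1)$. Differentiate the right side of (7) by the product rule, and apply the Lemma and (6) again. This gives (2) and proves Theorem B. ∎

**Remark.** The factor $c(s)$ serves only to match the constants of [RZ]. From (4) and analytic continuation,

$$k_s(y)=s\{y\}-s(s-1)\int_1^\infty\{yv\}\,v^{-s-1}dv\qquad(\sigma>0).$$

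So (3) and (6) also give, for every $q$ and without assuming $c(s)\ne0$,

$$
|E(s)|\le\frac{|s|\,(1+|s-1|/\sigma)\,I+J}{|\zeta(s)|}.
$$

## 4. Theorem B contains Theorems 1.4 and 1.5 of [RZ]

We omit the argument $s$ where convenient. Put

$$
C=(1-2^{1-s})\zeta,\qquad B=\frac{C'}C-\frac1{s-1},\qquad
\delta=1+\mathbf 1_{\log(X/2)<1/\sigma_0},
$$

$$
e(s)=2^{1-\sigma}\big(1+2^{|s-1|-1}|s-1|\log2\big)\log2 .
$$

In our notation, the two theorems of [RZ] assert that

$$
|E|\le A|a|\,I+\Big(\frac1{|\zeta|}+2^{\sigma_0}e(s)|a|\Big)J,
\qquad
|\check E|\le\Xi_1I+\Xi_2J,
$$

where

$$
\Xi_1=A\,\frac{(\sigma+|s-1|)|C|+\sigma|s-1||C'|}{\sigma|C|^2}
$$

and

$$
\begin{aligned}
2^{-\sigma_0}\,\Xi_2={}&\frac{\log X+\delta\max\{\log(X/2),1/\sigma_0\}}{|\zeta|}
+\frac{|B-\zeta'/\zeta|+|B|}{|\zeta|}\\
&+|a|\log2+e(s)\frac{|1+(s-1)C'|}{|C|^2}.
\end{aligned}
$$

(The denominator of $\Xi_1$ is printed in [RZ] with $C^2$, which must be read as $|C|^2$.)

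The first bound is (1) with an extra nonnegative term.

For the second, $a=(s-1)/C$ gives $a'=1/C-(s-1)C'/C^2$. Hence $A(|a'|+|a|/\sigma)\le\Xi_1$. In the expression for $2^{-\sigma_0}\Xi_2$, the first fraction is at least $1/(\sigma_0|\zeta|)$. The second is at least $|\zeta'|/|\zeta|^2$, by the triangle inequality. These two fractions alone dominate the coefficient of $J$ in (2). Thus (2) implies the second bound.

## 5. Proof of Theorem C

It suffices to treat $X=N$, a positive integer. Put

$$\psi(N)=\sum_{d\le N}\Lambda(d),\qquad L_N=\sum_{0\le j<N}\log j!,$$

and recall that $\log j!=\sum_d\Lambda(d)[j/d]$.

The residues of $0,1,\dots,N-1$ modulo $d$ form complete blocks $0,\dots,d-1$, followed by an initial part of such a block. Their mean is therefore at most $(d-1)/2$. Consequently

$$\frac2N\sum_{0\le j<N}\Big[\frac jd\Big]\ge\frac{(N-1)-(d-1)}d=\frac Nd-1 .$$

Multiplying by $\Lambda(d)$ and summing over $d\le N$, we obtain

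$$
N\sum_{d\le N}\frac{\Lambda(d)}d\le\psi(N)+\frac{2L_N}N .
$$

The theorem therefore follows by adding the two bounds

$$
\psi(N)\le(N-1)\log4,\qquad \frac{2L_N}N\le N\log N-(N-1)\log4 .\tag{8}
$$

**The first bound.** This is the classical argument of Chebyshev and Erdős (cf. [E]). The case $N=1$ is trivial. For $N\ge2$ let $r=[N/2]$. The integer $[N/d]-[r/d]-[(N-r)/d]$ is always nonnegative, and it equals $1$ for $N-r<d\le N$. Hence

$$\psi(N)-\psi(N-r)\le\log\binom Nr\le r\log4,$$

since $\binom{2r}r\le2^{2r}$ and $2\binom{2r+1}r\le2^{2r+1}$. The bound follows by induction.

**The second bound.** Let $F(x)=x^2\log x-x(x-1)\log4$, with $F(0)=0$, and let $D_n=F(n)-2L_n$. Then $D_0=D_1=D_2=0$. The function $F$ is $C^1$ on $[0,\infty)$, and $F''(x)=2\log x+3-2\log4$ is integrable at $0$. For $n\ge1$ we have $L_{n+1}-2L_n+L_{n-1}=\log n$, so Taylor's formula gives

$$
\begin{aligned}
D_{n+1}-2D_n+D_{n-1}
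&=\int_0^1(1-u)\big(F''(n+u)+F''(n-u)\big)\,du-2\log n\\
&=3-2\log4+2\int_0^1(1-u)\log\Big(1-\frac{u^2}{n^2}\Big)du .
\end{aligned}
$$

The last expression increases with $n$, and it vanishes at $n=1$ because $D_0=D_1=D_2=0$. So $(D_n)$ is convex. Since $D_0=D_1=0$, we get $D_N\ge0$, which is the second bound in (8). ∎

## References

[B] M. Balazard, *Elementary remarks on Möbius' function*, Proc. Steklov Inst. Math. **276** (2012), 33–39.

[D] F. Daval, *Sur la somme de Möbius $\sum_{n\le x}\mu(n)n^{-s}$ autour de $s=1$ et des sommes dérivées, première étude*, arXiv:2404.15520.

[E] P. Erdős, *Beweis eines Satzes von Tschebyschef*, Acta Litt. Sci. Szeged **5** (1932), 194–198.

[H] D. Hanson, *On the product of the primes*, Canad. Math. Bull. **15** (1972), 33–37.

[RZ] O. Ramaré and S. Zuniga-Alterman, *Möbius function and primes: an identity factory with applications*, with an appendix by M. Balazard, arXiv:2312.05138.
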